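\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }
\def\eps{{\varepsilon}}

\begin{document}

\title{The Chen--Chv\'atal Conjecture for Large Metric Spaces with No Nested Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Chv\'atal conjectured that every metric space with $n$ points has at least $n$ distinct lines, unless one line contains all of the points.
We prove this for every sufficiently large space in which no line is a proper subset of another.
It is enough to forbid such an inclusion locally, among the lines spanned by any three points.
The bound is tight.
It answers a question of Chen, Huzhang, Miao, and Yang, who asked whether these spaces have $\Omega(n)$ lines.
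The best previous bound was $\Omega(n^{2/3})$.

We also answer a second question of the same authors, by showing that non-trivial graphs with no nested lines can have an arbitrarily large diameter.
\end{abstract}

\section{Introduction}

Chen and Chv\'atal \cite{CC08} proposed the following problem.
Let $X$ be a metric space with $n\ge 2$ points, and denote the distance between $a,b\in X$ as $|ab|$.
Three distinct points are \emph{collinear} if one of their three distances is the sum of the other two.
The \emph{line} $L(a,b)$ consists of $a$, $b$, and every point that is collinear with them.
A line is \emph{universal} if it equals $X$.
The \emph{Chen--Chv\'atal conjecture} states that a space with no universal line has at least $n$ distinct lines.

For example, when $X\subset \mathbb{R}^2$ we obtain the usual lines, and the conjecture follows from a theorem of de Bruijn and Erd\H os \cite{DE48}.
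That theorem relies on two lines having at most one common point.
As a second example, consider the shortest path metric of a cycle of length five.
Here adjacent vertices span a line with four points, and non-adjacent vertices span a line with three points.
Every line of the second type is contained in a line of the first.
Thus, lines in a metric space may have large intersections, and may even be nested.

For general spaces, Aboulker, Chen, Huzhang, Kapadia, and Supko \cite{ACHKS16} proved that there are $\Omega(n^{1/2})$ lines or a universal line.
Huang \cite{Huang23} improved this bound to $\Omega(n^{2/3})$.
The conjecture is known for spaces whose distances are 1 and 2 \cite{Chvatal14}, for chordal graphs \cite{BBC15}, for distance-hereditary graphs \cite{AK15}, and for graphs of diameter three \cite{MV25}.
Many additional results appear in the survey of Chv\'atal \cite{Chvatal18}.

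We consider spaces that satisfy the following local condition:
\begin{equation}\label{eq:Local}
\text{for all distinct } a,b,c\in X, \quad L(a,b)\subseteq L(a,c) \ \text{ implies } \ L(a,b)=L(a,c).
\end{equation}
Our main result is that the conjecture holds for every large space of this kind.

\begin{theorem}\label{th:Main}
There exists $n_0$ such that every metric space with $n\ge n_0$ points that satisfies \eqref{eq:Local} has a universal line or at least $n$ distinct lines.
\end{theorem}

The bound is tight for every $n$.
Indeed, take $n-1$ collinear points in $\mathbb{R}^2$ and one point off their line.
This space satisfies \eqref{eq:Local} and has exactly $n$ lines.
We do not prove the conjecture for general spaces.
Theorem \ref{th:Main} shows that a large counterexample must have two nested lines that are spanned from a common point.

\parag{Geometric dominant spaces.}
Chen, Huzhang, Miao, and Yang \cite{CHMY15} call a metric space \emph{geometric dominant} if none of its lines is a proper subset of another.
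Two lines of such a space may still have many common points.
They studied the geometric dominant spaces that come from unweighted graphs, and proved that these have $\Omega(n^{4/3})$ lines or a universal line.
They then asked whether every geometric dominant metric space with no universal line has $\Omega(n)$ lines.
To our knowledge, the best bound for this problem was the general bound of Huang.
Since geometric dominant spaces satisfy \eqref{eq:Local}, we obtain a positive answer, with the exact bound when $n$ is large.

\begin{corollary}\label{co:Dominant}
Every geometric dominant metric space with $n$ points and no universal line has $\Omega(n)$ distinct lines.
When $n\ge n_0$, it has at least $n$ distinct lines.
\end{corollary}

\parag{Graphs with a large diameter.}
Apart from trivial examples such as paths and complete graphs, all of the geometric dominant graphs in \cite{CHMY15} have diameter two.
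Another question in that paper asks whether this is always the case.
We show that it is not.
The vertices of the \emph{Johnson graph} $J(N,k)$ are the $k$-element subsets of $\{1,\ldots,N\}$, and two subsets are adjacent when they have $k-1$ common elements.

\begin{theorem}\label{th:Johnson}
For all integers $k\ge 2$ and $N\ge 5k$, the graph $J(N,k)$ is geometric dominant and has diameter $k$.
\end{theorem}

\parag{Our proof technique.}
To prove Theorem \ref{th:Main}, we color every pair of points by the line that it spans.
If every color class were a clique, the standard rank proof of the de Bruijn--Erd\H os theorem (for example, see \cite{Ryser68}) would give $n$ colors.
We show that \eqref{eq:Local} leaves only two types of colors.
A \emph{long} color is a clique.
In a \emph{short} color, every two disjoint pairs form a parallelogram.

The main step is to show that, after a small number of points is removed, every short color has $o(n)$ pairs.
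The obstacle here is a line that is spanned by many diagonals of parallelograms.
These diagonals form induced matchings, which we control with the Ruzsa--Szemer\'edi theorem.
A second moment bound then shows that $s$ short colors decrease the rank by at most $s$.
That is, the short colors compensate for all of the loss that they cause, and this is why we obtain an exact bound.

\section{Proof of Theorem \ref{th:Main}}

For convenience, we repeat the statement before proving it.
\vspace{1mm}

\noindent {\bf Theorem \ref{th:Main}.}
\emph{There exists $n_0$ such that every metric space with $n\ge n_0$ points that satisfies \eqref{eq:Local} has a universal line or at least $n$ distinct lines.}
\vspace{1mm}

For distinct points, we write $[a_1a_2\cdots a_k]$ when $|a_1a_k|=\sum_{i<k}|a_ia_{i+1}|$, and call such a sequence a \emph{geodesic}.
Subsequences and reversals of geodesics are geodesics.
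If $[a_iya_{i+1}]$, then inserting $y$ between $a_i$ and $a_{i+1}$ gives a geodesic.
In particular, $[abc]$ and $[acd]$ imply $[abcd]$.
We use these rules without further mention.

Four points form a \emph{parallelogram} $(a,b,c,d)$ if $[abc]$, $[bcd]$, $[cda]$, and $[dab]$.
Its \emph{diagonals} are $ac$ and $bd$, and the other four pairs are its \emph{sides}.
Opposite sides have the same length, and so do the two diagonals.

We require two known results.
The first goes back to Menger \cite{Menger28}, and a proof can also be found in \cite[Section 2]{Huang23}.
The second is the induced matching theorem of Ruzsa and Szemer\'edi \cite{RS78}.
A matching in a graph is \emph{induced} if no other edge of the graph connects two of its vertices.

\begin{lemma}\label{le:Menger}
If every three out of four distinct points are collinear, then the four points can be ordered to form a geodesic or a parallelogram.
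\end{lemma}

\begin{theorem}\label{th:RS}
For every $\eta>0$ and every sufficiently large $N$, a graph with at most $N$ vertices whose edge set is a union of at most $N$ induced matchings has at most $\eta N^2$ edges.
\end{theorem}

For the rest of the section, $X$ is a space with $n$ points that satisfies \eqref{eq:Local} and has no universal line, and $n$ is sufficiently large.
We assume for contradiction that $X$ has fewer than $n$ lines.
The \emph{color} of a pair $ab$ is the line $L(a,b)$.
We set
\[ I(a,b)=\{a,b\}\cup\{y :\ [ayb]\}, \qquad S(a,b)=\{b\}\cup\{y :\ [aby]\}. \]
Then $L(a,b)=S(b,a)\cup I(a,b)\cup S(a,b)$, and $[abc]$ implies
\begin{equation}\label{eq:Incl}
I(a,b)\subseteq I(a,c), \qquad I(b,c)\subseteq S(a,b), \qquad S(a,c)\subseteq S(a,b)\cap S(b,c).
\end{equation}
The pair $ab$ is \emph{simple} if $I(a,b)=\{a,b\}$.
It is \emph{thin} if $I(a,b)$ can be ordered to form a geodesic from $a$ to $b$.
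It is \emph{maximal} if $L(a,b)=I(a,b)$.
A diagonal of a parallelogram is never thin.

\parag{Forbidden configurations.}
Our first claim holds in every metric space.
These observations appear in \cite{Huang23} (see also \cite{ACHKS16}), and we include the short proof.

\begin{claim}\label{cl:Par}
(a) If $[bac]$, $[bad]$, and $[cad]$, then $b,c,d$ are not collinear.

\noindent (b) If two opposite sides of a parallelogram have the same color, then both are simple.
If the two diagonals have the same color, then both are maximal.
\end{claim}
\begin{proof}
Three points with distances $\alpha+\beta$, $\alpha+\gamma$, and $\beta+\gamma$, where $\alpha,\beta,\gamma>0$, are not collinear.
This gives (a).
Consider a parallelogram $(a,b,c,d)$.
If $[ayb]$, then the distances between $y,c,d$ have the above form, with $\alpha=|ya|$, $\beta=|yb|$, and $\gamma=|ad|=|bc|$.
Thus, $y\in L(a,b)\setminus L(c,d)$.
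If $[acy]$, then $[bcy]$, $[dcy]$, and $[bcd]$, so $y\in L(a,c)\setminus L(b,d)$ by (a).
Part (b) follows by symmetry.
\end{proof}

The next three claims rely on \eqref{eq:Local}.

\begin{claim}\label{cl:Thin}
If $ac$ is thin, then every pair in $I(a,c)$ has the color $L(a,c)$.
\end{claim}
\begin{proof}
Every point of $L(a,c)$ is on a geodesic that contains all of $I(a,c)$.
Thus, $L(a,c)\subseteq L(p,q)$ for all distinct $p,q\in I(a,c)$.
By \eqref{eq:Local}, equality holds when $p=a$.
A second use of \eqref{eq:Local} gives equality for the remaining pairs.
\end{proof}

\begin{claim}\label{cl:Three}
If $[abc]$ and $L(a,b)=L(b,c)$, then $ab$ and $bc$ are thin.
\end{claim}
\begin{proof}
By symmetry, it suffices to consider $bc$.
Let $p$ satisfy $[bpc]$.
We first show that $L(a,p)\subseteq L(a,c)$.
By \eqref{eq:Incl}, we have $I(a,p)\subseteq I(a,c)$.

Assume that $[apy]$.
Then $[abpy]$, so $y\in L(a,b)=L(b,c)$.
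We cannot have $[ybc]$, since this implies $[ybp]$.
Thus, either $y\in I(b,c)$ or $[bcy]$, and the latter gives $[abcy]$.
In both cases $y\in L(a,c)$.

Assume that $[yap]$.
Then $[yabp]$, so again $y\in L(b,c)$.
Having $y\in I(b,c)$ would give $[aby]$, and having $[bcy]$ would give $[bpy]$.
Thus, $[ybc]$, which gives $[yabc]$ and $y\in L(a,c)$.

By \eqref{eq:Local}, we get that $L(a,p)=L(a,c)$.
Every other point $q$ with $[bqc]$ is therefore collinear with $a$ and $p$.
Since $|pq|\le |pb|+|bq|<|pa|+|aq|$, we have $[apq]$ or $[aqp]$.
This holds for all such $p$ and $q$, so sorting $I(b,c)$ by the distance from $a$ gives a geodesic.
\end{proof}

\begin{claim}\label{cl:Four}
If the points of a geodesic $[p_1p_2p_3p_4]$ can be split into two pairs of color $L$, then $p_1p_4$ is thin and has color $L$.
\end{claim}
\begin{proof}
If the two pairs are $p_1p_2$ and $p_3p_4$, then \eqref{eq:Incl} gives
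\[ L(p_2,p_4)\subseteq S(p_4,p_3)\cup S(p_1,p_2)\cup S(p_3,p_4)\subseteq L. \]
If they are $p_1p_4$ and $p_2p_3$, then \eqref{eq:Incl} gives
\[ L(p_2,p_4)\subseteq S(p_3,p_2)\cup I(p_1,p_4)\cup S(p_2,p_3)\subseteq L. \]
By \eqref{eq:Local} and symmetry, for each of the three possible splits we have $L(p_1,p_3)=L(p_2,p_4)=L$.

We next show that every other point $y\in L$ can be added to the geodesic.
\begin{itemize}
\item Assume that $[yp_1p_3]$, so $[yp_1p_2p_3]$.
This rules out $[p_2yp_4]$, which implies $[p_1p_2y]$.
It also rules out $[p_2p_4y]$, which implies $[p_2p_3y]$.
Thus, $[yp_2p_4]$ and $[yp_1p_2p_3p_4]$.
The case of $[p_2p_4y]$ is symmetric.
\item Assume that $[p_1p_3y]$ and not $[p_2p_4y]$.
Then $[p_2p_3y]$, which rules out $[yp_2p_4]$.
Thus, $[p_2yp_4]$ and $[p_3yp_4]$.
The case of $[yp_2p_4]$ and not $[yp_1p_3]$ is symmetric.
\item In the remaining case, $[p_1yp_3]$ and $[p_2yp_4]$.
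Summing these two equations gives
\[ (|p_1y|+|yp_4|)+(|p_2y|+|yp_3|)=|p_1p_4|+|p_2p_3|. \]
The triangle inequality then implies $[p_2yp_3]$.
\end{itemize}
We get that $L\subseteq L(p_i,p_j)$ for all $i\neq j$.
By \eqref{eq:Local}, all six pairs have color $L$.
In particular, $I(p_1,p_4)\subseteq L$, so $I(p_1,p_4)$ is the union of the three sets $I(p_i,p_{i+1})$.
Each pair $p_ip_{i+1}$ is thin by Claim \ref{cl:Three}, and thus so is $p_1p_4$.
\end{proof}

\parag{Long and short colors.}
A color is \emph{long} if it is the color of a pair that is thin and not simple.
Otherwise, it is \emph{short}.
We also refer to a pair as long or short according to its color.
Let $\ell$ be the number of long colors and let $s$ be the number of short colors, so $\ell+s<n$.

\begin{claim}\label{cl:Long}
For every long color $L$ there is a thin pair $ac$ such that $V_L=I(a,c)$ has at least three points, and the pairs of color $L$ are exactly the pairs in $V_L$.
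\end{claim}
\begin{proof}
Among the thin pairs of color $L$, let $ac$ maximize the size of $V_L=I(a,c)$.
Fix a point $w$ with $[awc]$.
By Claim \ref{cl:Thin}, every pair in $V_L$ has color $L$.
Assume that $xy$ has color $L$ and that $y\notin V_L$.
Since $y\in L(a,c)$, we may assume that $[acy]$.

If $x\in\{a,c\}$, then Claim \ref{cl:Four} applies to $[awcy]$.
If $[axc]$, then it applies to $[axcy]$.
Finally, assume that $x\notin V_L$.
Every three of $a,c,x,y$ are collinear.
These points do not form a parallelogram, since $ac$ is thin and thus not a diagonal, and by Claim \ref{cl:Par}(b) it is not a side.
By Lemma \ref{le:Menger} they form a geodesic, and Claim \ref{cl:Four} applies again.
In every case we obtain a thin pair $a'c'$ of color $L$ with $V_L\cup\{y\}\subseteq I(a',c')$, contradicting the choice of $ac$.
\end{proof}

In particular, every long pair is thin, and the sets $V_L$ of two long colors have at most one common point.
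Also, every point of a long line $L$ is on a geodesic that contains $V_L$.

Let $H$ be the graph on $X$ whose edges are the short pairs that are not simple.
Let $H_0$ be the subgraph formed by the edges of $H$ that are not maximal.

\begin{claim}\label{cl:Short}
Let $L$ be a short color.

\noindent (a) Two disjoint pairs of color $L$ form a parallelogram.
Either they are simple and are opposite sides, or they are maximal and are the diagonals.

\noindent (b) If $ab$ and $ac$ have color $L$ and $[bac]$, then both pairs are simple and $bc\in H$.

\noindent (c) There is no geodesic $[ab_1b_2b_3]$ such that all three pairs $ab_i$ have color $L$.

\noindent (d) At most two edges of $H_0$ have color $L$.

\noindent (e) Let $ab$ be a simple pair of color $L$.
Every other point that is in a simple pair of color $L$ is adjacent in $H$ to $a$ or to $b$.
\end{claim}
\begin{proof}
Part (a) follows from Lemma \ref{le:Menger} and Claims \ref{cl:Par} and \ref{cl:Four}.
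In (b), the two pairs are thin by Claim \ref{cl:Three}, and are thus simple.
If $bc$ were long then it would be thin, and $ab$ would be long by Claim \ref{cl:Thin}.

Assume that a geodesic as in (c) exists.
Every $y\in I(b_1,b_3)$ is in $I(a,b_3)\subseteq L=L(a,b_2)$.
Since $y\in S(a,b_1)$, we do not have $[yab_2]$.
This implies that $y\in I(b_1,b_2)\cup I(b_2,b_3)$.
Thus, $L(b_1,b_3)$ is contained both in $L(b_1,b_2)$ and in $L(b_2,b_3)$.
By \eqref{eq:Local}, these are all the same line $L'$.
By \eqref{eq:Incl},
\[ L=L(a,b_2)\subseteq S(b_2,b_1)\cup S(b_3,b_2)\cup S(b_1,b_2)\subseteq L'=L(b_1,b_2). \]
Then $L=L'$ by \eqref{eq:Local}.
Applying Claim \ref{cl:Four} to the pairs $ab_1$ and $b_2b_3$ shows that $L$ is long, a contradiction.

By (a), every two edges of $H_0$ with color $L$ have a common point.
Three such edges would form a triangle or a star.
The vertices of the triangle would be collinear, contradicting (b).
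By (b), the center of the star is not between two of its leaves, so the star would contradict (c).
This proves (d).

For (e), consider another simple pair of color $L$.
If this pair is $ac$, then $a,b,c$ are collinear, and simplicity forces $[bac]$.
Then $bc\in H$ by (b).
The case of a pair $bc$ is symmetric.
If the pair is disjoint from $ab$, then by (a) each of its points forms a diagonal with $a$ or with $b$.
Diagonals are not thin, so they are edges of $H$.
\end{proof}

\parag{Antipodal pairs.}
We call the maximal edges of $H$ \emph{antipodal pairs}.
Two antipodal pairs of the same color are disjoint, since $[abc]$ and $[acb]$ cannot both hold.
By Claim \ref{cl:Short}(a), two such pairs $u\bar u$ and $v\bar v$ are the diagonals of a parallelogram $(u,v,\bar u,\bar v)$.
We refer to the four sides of such a parallelogram as \emph{chords}.
Note that a chord is never maximal.

\begin{claim}\label{cl:Chord}
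(a) Every simple chord is short, and every color has at most two chords that are not simple.

\noindent (b) Every color has at most $3\sqrt n$ antipodal pairs.

\noindent (c) If $uv$ is a simple chord, then $u$ is in at most $\deg_{H_0}(v)+2$ simple pairs of color $L(u,v)$.
\end{claim}
\begin{proof}
Let $uv$ be a chord that comes from the antipodal pairs $u\bar u$ and $v\bar v$.

(a) Assume that $L=L(u,v)$ is long.
Since $[\bar vuv]$, the point $\bar v$ is on a geodesic that contains $V_L$.
A point $w\in V_L$ with $[uvw]$ would then satisfy $[\bar vvw]$, contradicting the maximality of $v\bar v$.
Thus, $v$ is an endpoint of the geodesic $V_L$, and symmetrically so is $u$.
That is, a long color has at most one chord, and this chord is not simple.
For short colors, we apply Claim \ref{cl:Short}(d).

(b) Assume that a color $M$ has $t$ antipodal pairs.
From each of the $\binom t2$ resulting parallelograms we choose one side, taking a side that is not simple when possible.
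Assume that all sides of $(u,v,\bar u,\bar v)$ are simple.
Since $M=I(u,\bar u)$, every $y\in M$ with $[uvy]$ is in $I(v,\bar u)$, and so $y=\bar u$.
Symmetrically, $[vuy]$ implies $y=\bar v$.
Thus, $L(u,v)\cap M=\{u,v,\bar u,\bar v\}$, and the color of a side determines the parallelogram.
Together with (a), every color is chosen at most three times.
This gives $\binom t2<3n$, so $t\le 3\sqrt n$.

(c) Let $uw$ be another simple pair of color $L(u,v)$.
Then $[vuw]$, and $vw\in H$ by (a) and Claim \ref{cl:Short}(b).
Since $\bar u\in L(u,v)=L(u,w)$, we have $w\in L(u,\bar u)=I(v,\bar v)$.
Thus, either $w=\bar v$ or $vw$ is not maximal.
\end{proof}

Claims \ref{cl:Short}(d) and \ref{cl:Chord}(b) imply that $H_0$ has at most $2s$ edges, and that $H$ has at most $s(3\sqrt n+2)\le 4s\sqrt n$ edges.

\parag{Popular colors.}
We fix $\eps=10^{-4}$.
The above shows that all but a small multiple of $s$ points have degree $O(\sqrt n)$ in $H$.
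We need the constant in this degree bound to be small.

\begin{claim}\label{cl:Sparse}
There exists $B\subset X$ with $|B|\le s/25$, such that the subgraph of $H$ induced by $X\setminus B$ has maximum degree at most $\eps\sqrt n$.
\end{claim}
\begin{proof}
A point is in at most three edges of $H$ of each color.
When $s\le \eps\sqrt n/3$, we may thus take $B=\emptyset$.
We assume from now on that $s>\eps\sqrt n/3$, so $n=O(s\sqrt n)$.

A point $v$ is \emph{regular} if $\deg_{H_0}(v)\le 400$ and $\deg_H(v)\le 800\sqrt n$.
At most $s/50$ points are not regular.
A pair is regular if both of its points are regular.

Consider a color that has a regular simple chord.
This color is short, and by Claim \ref{cl:Short}(e) its simple pairs cover at most $1600\sqrt n+2$ points.
By Claim \ref{cl:Chord}(c), each of these points is in at most 402 regular simple chords of this color.
By Claim \ref{cl:Chord}(a), fewer than $2n$ chords are not simple.
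The total number of regular chords is therefore $O(s\sqrt n)$.
Thus, there is an absolute constant $C\ge 800$ such that at most $s/100$ points are in more than $C\sqrt n$ regular chords.

Set $\delta=\eps/300$.
A color is \emph{popular} if it has more than $\delta\sqrt n$ regular antipodal pairs.
At most $\delta s\sqrt n$ regular antipodal pairs have an unpopular color, so at most $s/100$ points are in more than $200\delta\sqrt n$ such pairs.
Let $B$ be the union of the three exceptional sets of points that we found.
Then $|B|\le s/25$.

Fix $a\in X\setminus B$, and assume that $a$ is in $j$ regular antipodal pairs with a popular color.
These $j$ colors are distinct, and $j\le 800\sqrt n\le C\sqrt n$.
For each such color $M$, let $F_M$ be the matching formed by the regular antipodal pairs of color $M$ that do not contain $a$.
Then $|F_M|>\delta\sqrt n-1\ge\delta\sqrt n/2$.
Let $F$ be the union of these $j$ matchings.
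Every vertex of $F$ forms a regular chord with $a$, so $F$ has at most $C\sqrt n$ vertices.

Each $F_M$ is an induced matching in $F$.
Indeed, let $w\bar w\in F_M$ and let $w'\notin\{w,\bar w\}$ be a vertex of $F_M$.
Then $w'\in M=I(w,\bar w)$, so $ww'$ is not maximal and is not an edge of $F$.
Applying Theorem \ref{th:RS} with $N=\lfloor C\sqrt n\rfloor$ and $\eta=\delta^2/(2C^2)$ gives $j\delta\sqrt n/2\le \delta^2n/2$.
That is, $j\le\delta\sqrt n$.
We conclude that the number of neighbors of $a$ in $H$ that are outside of $B$ is at most
\[ 400+200\delta\sqrt n+\delta\sqrt n\le\eps\sqrt n. \qedhere \]
\end{proof}

By Claims \ref{cl:Short}(e) and \ref{cl:Sparse}, the simple pairs in $X\setminus B$ that have a given short color cover at most $2\eps\sqrt n+2$ points.
Thus, the number of pairs in $X\setminus B$ with this color is at most
\[ (2\eps\sqrt n+2)^2/2+3\sqrt n+2\le \eps n. \]
In total, $X\setminus B$ contains at most $\eps ns$ short pairs.
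At most $20\eps s$ points are in at least $n/10$ of these pairs.
Removing these points from $X\setminus B$, we obtain a set $Y$ with the following properties:
\begin{itemize}
\item[(i)] $|Y|\ge n-s/10>0.9n$.
\item[(ii)] $Y$ contains at most $\eps ns$ short pairs.
\item[(iii)] Every point of $Y$ forms short pairs with fewer than $n/10$ points of $Y$.
\end{itemize}

\parag{A rank argument.}
We first assume that $|V_L|\le 0.7n$ for every long color $L$.
Set $k_L=|V_L\cap Y|$, and for $v\in Y$ let $r_v$ be the number of long colors $L$ with $v\in V_L$.
Since every pair has one color, $\sum_L k_L(k_L-1)\le n^2$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Flags}
\sum_{v\in Y} r_v=\sum_L k_L\le \ell+\sqrt{\ell n^2}\le 2n^{3/2}.
\end{equation}

Fix a long color $L$.
By (i) and (iii), every $a\in V_L\cap Y$ forms long pairs with at least $n/10$ points $v\in Y\setminus V_L$.
For a fixed $v$, different points $a$ lead to different colors.
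Thus, $\sum_{v\in Y} r_v\ge k_Ln/10$, and \eqref{eq:Flags} implies $k_L\le 20\sqrt n$.
Since every $v\in Y$ is in at least $0.8n-1$ long pairs within $Y$, we get that
\begin{equation}\label{eq:Degree}
r_v-1\ge \frac{0.8n-1}{20\sqrt n}-1\ge \frac{\sqrt n}{30}.
\end{equation}

Let $x_L\in\mathbb{R}^Y$ be the indicator vector of $V_L\cap Y$.
Summing over the long colors, we obtain a matrix of rank at most $\ell$:
\[ \sum_L x_Lx_L^T=J+D-A. \]
Here $J$ is the all-ones matrix, $D$ is the diagonal matrix with entries $r_v-1$, and $A$ is the adjacency matrix of the short pairs in $Y$.
By \eqref{eq:Degree}, every $f$ in the kernel of this matrix satisfies
\[ f^TAf=f^TJf+f^TDf\ge \frac{\sqrt n}{30}\cdot\|f\|^2. \]
By the min-max principle, at least $|Y|-\ell$ eigenvalues of $A$ are at least $\sqrt n/30$.
By (ii), the sum of the squares of the eigenvalues of $A$ is $\operatorname{tr}(A^2)\le 2\eps ns$.
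This implies that $|Y|-\ell\le 1800\eps s=0.18s$.
Combining this with (i) gives $n\le \ell+0.28s$, which contradicts $\ell+s<n$.

\parag{One large clique.}
It remains to consider the case where some long color $L$ has $k=|V_L|>0.7n$.
We write $V=V_L$.
For $p\notin L$ and $a\in V$ we have
\begin{equation}\label{eq:Trace}
L(p,a)\cap V=\{a\},
\end{equation}
since a second point $b$ in this intersection would give $p\in L(a,b)=L$.
As $L$ is not universal, we obtain $k$ distinct lines that intersect $V$ in a single point.

Assume that there exists $q\in L\setminus V$.
Then $V\cup\{q\}$ forms a geodesic with endpoint $q$, so $V\subseteq L(q,a)$ for every $a\in V$.
Among the $k$ pairs $qa$, a long color appears at most once by Claim \ref{cl:Long}, and a short color appears at most twice by Claim \ref{cl:Short}(c).
This gives a total of at least $3k/2>n$ lines, a contradiction.

We may thus assume that $L=V$, so \eqref{eq:Trace} holds for every $p$ in $W=X\setminus V$.
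We say that $a\in V$ is \emph{flat} if all of the pairs $pa$ with $p\in W$ have the same color.
If at most one point is flat, then \eqref{eq:Trace} gives at least $2k-1>n$ lines.
Thus, there exist two flat points $a$ and $a'$.
By \eqref{eq:Trace}, we have $L(p,a)=W\cup\{a\}$ for every $p\in W$, and similarly for $a'$.
Every line that is spanned by two points of $W$ then contains both $a$ and $a'$.
Such a line is different from $L$ and from the $k$ lines above.
To reach a total of $n$ lines, it suffices to show that the pairs in $W$ span at least $|W|-1$ lines.

This is clear when $|W|\le 2$.
For distinct $p,p'\in W$ we cannot have $W\subseteq L(p,p')$, since then $L(p,a)\subsetneq L(p,p')$.
When $|W|=3$, this implies that $W$ spans three lines.

Assume that $|W|\ge 4$.
The color $W\cup\{a\}$ is short, since otherwise Claim \ref{cl:Long} would give it to the pairs in $W$, whose lines contain $a'$.
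We claim that $ap$ is simple for all but at most one $p\in W$.
Indeed, if $ap$ and $ap'$ are not simple, then by Claim \ref{cl:Short}(b) we may assume that $[app']$.
A point $w$ with $[awp]$ is in $W$, and then $[awpp']$ contradicts Claim \ref{cl:Short}(c).
When $ap$ and $ap'$ are both simple, we have $[pap']$.
By Claim \ref{cl:Par}(a), we found $|W|-1$ points of $W$ with no three collinear.
These span $\binom{|W|-1}{2}\ge |W|-1$ lines.
This final contradiction completes the proof of Theorem \ref{th:Main}. \hfill$\Box$

\parag{Remark.}
Our value of $n_0$ is very large, because of the use of Theorem \ref{th:RS} in Claim \ref{cl:Sparse}.
We do not know whether Theorem \ref{th:Main} holds for every $n$, as the conjecture predicts.

\section{Proof of Theorem \ref{th:Johnson}}

The distance between two vertices $x,y$ of $J(N,k)$ is $|x\setminus y|$, so the diameter is $k$.
Set $A=x\setminus y$, $B=y\setminus x$, and $j=|A|=|B|$.
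For every vertex $z$ we have
\begin{align*}
|x\setminus z|+|z\setminus y|-j&=|(x\cap y)\setminus z|+|z\setminus(x\cup y)|, \\
|x\setminus z|-|y\setminus z|&=|z\cap B|-|z\cap A|.
\end{align*}
Thus, $I(x,y)$ consists of the vertices $z$ with $x\cap y\subseteq z\subseteq x\cup y$.
The line $L(x,y)$ consists of $I(x,y)$ and of the vertices $z$ for which $z\cap(A\cup B)$ is $A$ or $B$.
In particular,
\begin{equation}\label{eq:Meet}
|z\cap (A\cup B)|=j \quad \text{ for every } z\in L(x,y).
\end{equation}

Assume that $L(x,y)\subseteq L(x',y')$, and define $A',B',j'$ from $x',y'$ as above.
We show that the two lines are equal.

\parag{The case of $j=k$.}
Here $L(x,y)$ consists of all $k$-element subsets of $U=x\cup y$.
By \eqref{eq:Meet}, each of these subsets has exactly $j'\ge 1$ elements in $A'\cup B'$.
This is possible only if $U\subseteq A'\cup B'$.
Since $|U|=2k$, we get that $j'=k$ and $U=x'\cup y'$, so the lines are equal.

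\parag{The case of $j<k$.}
Since $N\ge 5k$, there is a set $R$ of $k-j\ge 1$ elements outside of $x\cup y\cup x'\cup y'$.
The vertices $A\cup R$ and $B\cup R$ are in $L(x,y)$ and not in $I(x',y')$.
Thus, each of $A$ and $B$ contains one of $A'$ and $B'$.
After possibly exchanging $x'$ and $y'$, we have $A'\subseteq A$ and $B'\subseteq B$.

If $j'<j$, take $a\in A'$ and $b\in B\setminus B'$.
The vertex $(x\setminus\{a\})\cup\{b\}$ is in $L(x,y)$ and has $j'-1$ elements in $A'\cup B'$, contradicting \eqref{eq:Meet}.
Thus, $A'=A$ and $B'=B$.
When $j=1$, the line depends only on $A$ and $B$, and we are done.
When $j\ge 2$, take $a\in A$ and $b\in B$.
The vertex $z=(x\setminus\{a\})\cup\{b\}$ is in $L(x,y)$ and contains neither $A$ nor $B$, so $z\in I(x',y')$.
Then $x'\cap y'=z\setminus(A\cup B)=x\cap y$, which implies $x'=x$ and $y'=y$. \hfill$\Box$

\end{document}
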